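\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\title[Rationality for threefolds with split tilting bundles]{Rationality for Threefolds with Globally Generated Split Tilting Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ptheorem}{Theorem}
\newtheorem*{pproposition}{Proposition}
\newtheorem*{pcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\sExt}{\mathcal{E}xt}
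\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Tan}{\mathcal{T}}
\newcommand{\lt}{\mathfrak{t}}

\begin{document}

\begin{abstract}
Orlov conjectured that a smooth projective variety with a full exceptional collection is rational. This fails in every dimension at least four and is open in dimension three. We prove it for every smooth projective complex threefold with a full strong exceptional collection consisting of the structure sheaf and globally generated line bundles. No assumption is made on the Picard number or on the canonical class.

The proof maps the threefold to moduli spaces of modules over the endomorphism algebras of two complementary parts of the collection, and shows that the two normal spaces are dual. This duality produces birational torus actions and restricts the conic bundles that the collection can define. We also give a rationality criterion involving only four line bundles, which needs neither fullness nor strongness.
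\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A tilting bundle on a smooth projective variety $X$ identifies its derived category with that of a finite dimensional algebra. We call the bundle \emph{split} if it is a direct sum of line bundles; its distinct summands then form a full strong exceptional collection. One expects such a structure to constrain the birational geometry of $X$, and a conjecture of Orlov predicted that any full exceptional collection makes $X$ rational.

For surfaces, Brown and Shipman proved that a split tilting bundle implies rationality \cite[Theorem C]{BS}, and Lin and Zhang extended this to arbitrary full exceptional collections of line bundles and to some further cases \cite{LZ1,LZ2}. In the other direction, Lin, Zhang and Zhang have constructed stably irrational varieties with tilting bundles in every dimension at least four \cite{LZZ}. Their collections contain bundles of higher rank, and they ask whether a full exceptional collection of line bundles implies rationality \cite[Question 1.12(b)]{LZZ}.

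For threefolds the known results rest on classification. The conjecture holds in Picard number one \cite{GKMS}, for Fano threefolds \cite[Lemma A.1]{LZZ}, and for collections of line bundles in Picard number at most two \cite[Proposition B.5]{LZZ}. Even rational connectedness, which is \cite[Conjecture 1.10]{LZZ}, is established there only in Picard number at most two and for cyclic strong collections, which force $X$ to be weak Fano.

In this paper we prove the following case of the conjecture, in which neither the Picard number nor the canonical class is restricted.

\begin{ptheorem}[Theorem \ref{Main}]
Let $X$ be a smooth projective complex threefold with a tilting bundle $\OO_X\oplus L_1\oplus\dots\oplus L_m$, where the $L_i$ are globally generated line bundles. Then $X$ is rational.
\end{ptheorem}

We use slightly less: every $L_i$ must have a nonzero section, but only the minimal ones need be globally generated. See Assumption \ref{Standing}.

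\subsection{Comparing Two Moduli Spaces}
The fibre $M_x$ of a tilting bundle $T$ at a point $x$ is a module over $A=\End_X(T)$. Transporting skyscraper sheaves and their deformations across the tilting equivalence compares $X$ with a moduli space of $A$-modules, as in the work of Bergman and Proudfoot \cite{BP} and Karmazyn \cite{Kar}. We apply this comparison after discarding some summands of $T$, an operation studied in \cite{CIK}. The advantage is that the smaller moduli space can have symmetries that $X$ does not have.

Write $T=T_Q\oplus T_N$ with $\Hom_X(T_N,T_Q)=0$. Let $A_Q,A_N$ be the endomorphism algebras of the two summands and $M^Q_x,M^N_x$ their fibres. The effect of discarding either summand is controlled by the other.

\begin{pproposition}[Proposition \ref{Duality}]
Let $T$ be a split tilting bundle on a smooth projective threefold $X$. For every $x\in X$ the cokernels of the Kodaira--Spencer maps
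\[
\Tan_xX\to\Ext^1_{A_Q}(M^Q_x,M^Q_x)\quad\text{and}\quad \Tan_xX\to\Ext^1_{A_N}(M^N_x,M^N_x)
\]
are paired perfectly, with values in the fibre of $\omega_X^{-1}$ at $x$.
\end{pproposition}

We use this for decompositions in which $A_Q$ is hereditary. If the cokernels vanish then $X$ is birational to a component of a moduli space of $A_N$-modules, and gradings of $A_N$ give birational torus actions on $X$. If they do not vanish then the values of the pairing are anticanonical, and this bounds the degrees of the $L_i$ on rational curves. The rational curves themselves come from intersecting the zero divisors of composable maps between summands of $T$.

\subsection{Applications}
The global generation hypothesis is the usual one for multigraded linear series \cite{CS}, and it holds automatically on moduli spaces of $0$-generated modules.

\begin{pcorollary}[Corollary \ref{ModuliCor}]
Let $X$ be a smooth projective threefold which is a fine moduli space of $0$-generated representations, of dimension vector $(1,\dots,1)$, of a quiver with relations. If the tautological bundle is tilting then $X$ is rational.
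\end{pcorollary}

One step of the proof applies to collections that are neither full nor strong.

\begin{pcorollary}[Corollary \ref{FourCor}]
Let $(\OO_X,L_1,L_2,L_3)$ be an exceptional collection of line bundles on a smooth projective threefold. Suppose that $L_1$ is globally generated of Iitaka dimension at least two, that $\Hom(L_1,L_2)\ne0$, and that $\dim\Hom(L_2,L_3)\ge2$. Then $X$ is rational.
\end{pcorollary}

\subsection{Scope}
We do not prove Orlov's conjecture for all threefolds, or even for all split tilting bundles; Remark \ref{Limits} records where the extra hypothesis enters. Our theorem also does not contain the Picard number two result of \cite{LZZ}, which allows collections that are not strong.

\subsection{Outline}
Section \ref{Prelim} fixes notation for tilting bundles, extensions in families and moduli of modules. Section \ref{Lemmas} contains the duality, its consequences for torus actions, and some lemmas on surfaces over $\CC(t)$. The main theorem is proved in Section \ref{Results}, and Section \ref{Applications} gives the corollaries and an example.

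\section{Preliminaries}\label{Prelim}

This section sets up the modules and moduli spaces attached to a split tilting bundle.

\subsection{Geometric Conventions}
Throughout, $X$ is a smooth connected projective threefold over $\CC$, with tangent bundle $\Tan_X$ and canonical bundle $\omega_X$. We write tensor products of line bundles additively and do not distinguish line bundles from divisor classes. For a globally generated line bundle $D$, the morphism given by its complete linear system is denoted $\varphi_D$. The notation $H^*(\OO_X)=\CC$ includes the vanishing of all higher cohomology.

We use the following standard facts.
\begin{itemize}
\item[i)] The field $\CC(t)$ has trivial Brauer group (Tsen). Over any field, a smooth conic with a divisor of odd degree is a projective line.
\item[ii)] A conic bundle over a rational variety is rationally connected \cite{GHS}, and rationally connected curves and surfaces are rational.
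\item[iii)] A variety with a free action of a torus $\TT$ is birational to $W\times\TT$ for some variety $W$ \cite{Ros}.
\item[iv)] A nondegenerate surface of degree $e$ in $\PP^{e+1}$ is a plane, the Veronese surface, a smooth rational normal scroll, or a cone over a rational normal curve \cite{EH}.
\end{itemize}

\subsection{Split Tilting Bundles}
A vector bundle $T$ is \emph{tilting} if $\Ext^i_X(T,T)=0$ for $i>0$ and $T$ generates $D^b(X)$. From now on $T=\bigoplus_{v\in P}L_v$ denotes a split tilting bundle, with the $L_v$ pairwise non-isomorphic. We set $A=\End_X(T)$ and $A_{uv}=\Hom_X(L_u,L_v)$.

Define $u\le v$ to mean $A_{uv}\ne0$. This is a partial order on $P$, because nonzero maps of line bundles have nonzero composites and $\End_X(L_v)=\CC$. The tilting condition gives
\begin{equation}\label{Vanishing}
H^*(\OO_X)=\CC,\qquad H^*(X,L_v-L_u)=0\ \text{ whenever } u\not\le v.
\end{equation}

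By \cite{Bon} the functor $\Psi=\mathbb{R}\Hom_X(T,-)^*$ is an anti-equivalence from $D^b(X)$ to the bounded derived category of finite dimensional left $A$-modules. It sends the skyscraper sheaf $\OO_x$ to the fibre $M_x=T|_x$. A tangent vector at $x$ pulls $T$ back to a first order deformation of $M_x$, and this defines the Kodaira--Spencer map $\kappa:\Tan_xX\to\Ext^1_A(M_x,M_x)$.

\begin{lemma}\label{Points}
Let $x,y\in X$ be closed points.
\begin{itemize}
\item[i)] If $x\ne y$ then $\Ext^*_A(M_x,M_y)=0$.
\item[ii)] The map $\kappa$ induces an isomorphism of algebras $\bigwedge^*\Tan_xX\cong\Ext_A^*(M_x,M_x)$.
\item[iii)] For every finite dimensional $A$-module $W$ and every $i$, the Yoneda pairing
\[
\Ext^i_A(W,M_x)\times\Ext_A^{3-i}(M_x,W)\to\Ext_A^3(M_x,M_x)
\]
is perfect.
\end{itemize}
\end{lemma}
\begin{proof}
Each statement is the image under $\Psi$ of a statement about skyscraper sheaves, and i) is immediate. For ii), the algebra $\Ext^*_X(\OO_x,\OO_x)$ is the exterior algebra on its degree one part. The nontrivial self-extensions of $\OO_x$ are the structure sheaves of length two subschemes $Z$ at $x$, and $\Psi(\OO_Z)\cong T|_Z$. Part iii) is Serre duality, since $\OO_x\otimes\omega_X\cong\OO_x$ and $\Ext^3_X(\OO_x,\OO_x)$ is one dimensional.
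\end{proof}

For a subset $I\subset P$ we write $T_I=\bigoplus_{v\in I}L_v$, $A_I=\End_X(T_I)$ and $M^I_x=T_I|_x$. The Kodaira--Spencer map of $T_I$ is denoted $\kappa_I$.

The main theorem is proved under the following hypothesis.

\begin{assumption}\label{Standing}
The poset $P$ has a least element $0$, and $L_0=\OO_X$. For every minimal element $j$ of $P\setminus\{0\}$ the line bundle $L_j$ is globally generated.
\end{assumption}

We call the minimal elements of $P\setminus\{0\}$ \emph{atoms}. For an atom $j$ we write $\varphi_j:X\to\PP_j$ for $\varphi_{L_j}$, so that $\dim\PP_j=h^0(L_j)-1$, and we put $\Sigma_j=\varphi_j(X)$.

\subsection{Extensions in Families}\label{Families}
Let $\mathcal{U}=\bigoplus\mathcal{U}_v$ and $\mathcal{W}=\bigoplus\mathcal{W}_v$ be $A\otimes\OO_X$-modules which are vector bundles on $X$. The bar complex, reduced relative to the idempotents of $A$, is the bounded complex of vector bundles with terms
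\[
C^p(\mathcal{U},\mathcal{W})=\bigoplus_{v_0<\dots<v_p}\sHom\big(A_{v_{p-1}v_p}\otimes\dots\otimes A_{v_0v_1}\otimes\mathcal{U}_{v_0},\,\mathcal{W}_{v_p}\big).
\]
Its fibre at $x$ computes $\Ext^*_A(\mathcal{U}|_x,\mathcal{W}|_x)$, and the cup product of cochains induces the Yoneda product. We denote its cohomology sheaves by $\sExt^p(\mathcal{U},\mathcal{W})$.

By Lemma \ref{Points} ii) the cohomology of the fibres of $C^*(T,T)$ has constant dimension. Hence the sheaves $\sExt^p(T,T)$ are locally free and their formation commutes with taking fibres. Differentiating the elements of $A$ in local trivialisations of the $L_v$ defines a morphism $\Tan_X\to\sExt^1(T,T)$ whose fibres are the maps $\kappa$. It is therefore an isomorphism, and the cup product gives
\begin{equation}\label{TopExt}
\sExt^3(T,T)\cong\textstyle\bigwedge^3\Tan_X=\omega_X^{-1}.
\end{equation}

\subsection{Moduli of Thin Modules}\label{Thin}
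Fix a subset $N\subset P$. For each pair $u<v$ in $N$ choose a nonzero $a_{uv}\in A_{uv}$. Choose also a spanning forest in the graph on $N$ whose edges are these pairs.

An $A_N$-module structure with the vector space $\CC$ at each vertex is a family of linear forms $\rho_{uv}:A_{uv}\to\CC$ satisfying $\rho_{uw}(ba)=\rho_{vw}(b)\rho_{uv}(a)$. Let $\MM_N$ be the affine scheme of those $\rho$ for which $\rho_{uv}(a_{uv})$ is invertible for all $u<v$, and equals $1$ on the edges of the forest.

Rescaling the bases at the vertices brings any $\rho$ satisfying the invertibility condition to exactly one point of $\MM_N$, and the same holds for first order deformations. So the closed points of $\MM_N$ are isomorphism classes of modules, and the tangent space at a module $M$ is $\Ext^1_{A_N}(M,M)$. Let $X^\circ\subset X$ be the open set on which no $a_{uv}$ vanishes. The bundle $T_N$ defines a morphism
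\[
\iota:X^\circ\to\MM_N,\qquad x\mapsto M^N_x,
\]
with differential $\kappa_N$.

Let $\Gamma$ be the diagonalisable group of families of units $(t_{uv})_{u<v}$ which satisfy $t_{uw}=t_{vw}t_{uv}$ and equal $1$ on the forest. It acts on $\MM_N$ by $\rho_{uv}\mapsto t_{uv}\rho_{uv}$. We write $\TT$ for its identity component and $\lt$ for its Lie algebra. Finally, let $\FF_N\subset\CC(X)$ be the field generated over $\CC$ by the ratios $a/a_{uv}$, where $u<v$ lie in $N$ and $a\in A_{uv}$.

\begin{lemma}\label{Orbits}
The action of $\Gamma$ is free, and its orbits are the fibres of the map whose coordinates are the functions $\rho_{uv}(a)/\rho_{uv}(a_{uv})$. If $\dim A_{uv}\le1$ for all $u,v\in N$ then $\MM_N$ is a $\Gamma$-torsor.
\end{lemma}
\begin{proof}
The action is free because the $\rho_{uv}(a_{uv})$ are invertible. Suppose that $\rho$ and $\rho'$ are points with values in any $\CC$-algebra at which the stated functions agree. Then $\rho'_{uv}=t_{uv}\rho_{uv}$ for unique units $t_{uv}$. Evaluating on $a_{vw}a_{uv}$ shows that $(t_{uv})$ is a point of $\Gamma$. Both assertions follow.
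\end{proof}

\section{Preliminary Lemmas}\label{Lemmas}

Here we prove the duality and collect the tools that turn it into birational information.

\subsection{Duality for Point Modules}
Let $P=Q\sqcup N$, where $Q$ is closed downwards. Then $T_N$ is an $A$-submodule of $T$, and there is an exact sequence
\begin{equation}\label{Cut}
0\to T_N\to T\to T_Q\to0.
\end{equation}
It is represented by the global cocycle $\varepsilon\in C^1(T_Q,T_N)$ given by the action of the $A_{uv}$ with $u\in Q$ and $v\in N$. A chain which starts in $N$ lies in $N$, and a chain which ends in $Q$ lies in $Q$. Therefore $C^*(T_N,T)$ is the bar complex of $T_N$ over $A_N$, and $C^*(T,T_Q)$ is that of $T_Q$ over $A_Q$. In the same way, for all $x,y\in X$,
\begin{equation}\label{Corners}
\begin{aligned}
\Ext^*_A(M^N_x,M_y)&=\Ext^*_{A_N}(M^N_x,M^N_y),\\
\Ext^*_A(M_y,M^Q_x)&=\Ext^*_{A_Q}(M^Q_y,M^Q_x).
\end{aligned}
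\end{equation}
Using \eqref{TopExt}, we obtain a pairing of sheaves
\[
\beta:\sExt^1(T_N,T)\otimes\sExt^1(T,T_Q)\to\omega_X^{-1},\qquad \eta\otimes\xi\mapsto\eta\cup\varepsilon\cup\xi.
\]
The same formula gives a compatible pairing at each point,
\[
\beta_x:\Ext^1_{A_N}(M^N_x,M^N_x)\times\Ext^1_{A_Q}(M^Q_x,M^Q_x)\to\omega_X^{-1}|_x.
\]

The long exact sequence in the next proof is a form of the triangle comparing skyscraper sheaves with their projections in \cite{LZ2}, which builds on \cite{Kuz}. What we need is the identification of its third term with a dual.

\begin{proposition}\label{Duality}
Let $x,y\in X$ be closed points.
\begin{itemize}
\item[i)] The left and right kernels of $\beta_x$ are the images of $\kappa_N$ and $\kappa_Q$ respectively.
\item[ii)] If $A_Q$ is hereditary then $\kappa_N$ is injective, and $\Hom_{A_N}(M^N_x,M^N_y)=0$ for $x\ne y$.
\end{itemize}
\end{proposition}
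\begin{proof}
Restrict \eqref{Cut} to $x$, apply $\Hom_A(-,M_x)$, and omit $x$ from the notation. This gives the exact sequence
\begin{multline*}
\Ext^1_A(M^Q,M)\to\Ext^1_A(M,M)\xrightarrow{\ r\ }\Ext^1_A(M^N,M)\\
\xrightarrow{\ \partial\ }\Ext^2_A(M^Q,M)\xrightarrow{\ q\ }\Ext^2_A(M,M).
\end{multline*}
By Lemma \ref{Points} ii) and \eqref{Corners} the map $r$ is $\kappa_N$. Up to sign, $\partial$ is composition with $\varepsilon$. So when Lemma \ref{Points} iii) is used to identify $\Ext^2_A(M^Q,M)$ with the dual of $\Ext^1_A(M,M^Q)$, the map $\partial$ becomes $\eta\mapsto\pm\beta_x(\eta,-)$. Hence the left kernel of $\beta_x$ is the image of $\kappa_N$.

The map $q$ is precomposition with $M\to M^Q$. By associativity of the Yoneda product it is dual to postcomposition $\Ext^1_A(M,M)\to\Ext^1_A(M,M^Q)$, which is $\kappa_Q$. Thus the image of $\partial$ is the annihilator of the image of $\kappa_Q$. This proves i).

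The first term of the sequence is dual to $\Ext^2_{A_Q}(M^Q,M^Q)$, which vanishes when $A_Q$ is hereditary. For $x\neq y$, Lemma \ref{Points} i) and iii) give
\[
\Hom_A(M^N_x,M_y)\cong\Ext^1_A(M^Q_x,M_y)\cong\Ext^2_{A_Q}(M^Q_y,M^Q_x)^*=0.
\]
Together with \eqref{Corners} this proves ii).
\end{proof}

Now suppose that Assumption \ref{Standing} holds, and let $J$ be a possibly empty set of atoms. We take $Q=\{0\}\cup J$ and $N=P\setminus Q$, and define
\[
\varphi_J=(\varphi_j)_{j\in J}:X\to\prod_{j\in J}\PP_j,\qquad \VV=\bigoplus_{j\in J}\varphi_j^*\Tan_{\PP_j}.
\]

\begin{corollary}\label{Star}
In this situation the following hold.
\begin{itemize}
\item[i)] The morphism $\iota:X^\circ\to\MM_N$ is injective on points and on tangent vectors. At each $x\in X^\circ$ the cokernels of $d\iota$ and $d\varphi_J$ have the same dimension.
\item[ii)] Suppose that $\dim A_{uv}\le1$ for all $u,v\in N$, and use Lemma \ref{Orbits} to identify each tangent space of $\MM_N$ with $\lt$. Then there is a linear map
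\[
\lt\to\Hom_X(\VV,\omega_X^{-1}),\qquad\eta\mapsto s_\eta,
\]
such that for every $x\in X^\circ$
\begin{equation}\label{Kernels}
\bigcap_{\eta\in\lt}\ker s_\eta(x)=d\varphi_J(\Tan_xX),\qquad \{\eta\in\lt: s_\eta(x)=0\}=d\iota(\Tan_xX).
\end{equation}
\end{itemize}
\end{corollary}
\begin{proof}
The algebra $A_Q$ is the path algebra of a quiver with $h^0(L_j)$ arrows from $0$ to each $j\in J$, so it is hereditary. The bar complex of $T_Q$ is
\[
\bigoplus_{v\in Q}\OO_X\longrightarrow\bigoplus_{j\in J}H^0(L_j)^*\otimes L_j.
\]
Up to sign, the summand indexed by $j$ maps by the pullback of the Euler map of $\PP_j$, and the summand indexed by $0$ maps by minus the sum of these. Hence $\sExt^1(T,T_Q)=\VV$, compatibly with fibres, and $\kappa_Q=d\varphi_J$. Part i) now follows from Proposition \ref{Duality}.

An element $\eta\in\lt$ is a family of scalars with $\eta_{uw}=\eta_{uv}+\eta_{vw}$. The rule $a\mapsto\eta_{uv}a$, for $a\in A_{uv}$, is a cocycle in $C^1(T_N,T)$ defined on the whole of $X$. Its class at $x\in X^\circ$ is the tangent vector $\eta$ to $\MM_N$ at $\iota(x)$. Put $s_\eta=\beta(\eta\otimes-)$. Then \eqref{Kernels} is Proposition \ref{Duality} i).
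\end{proof}

It will be essential that the $s_\eta$ have no poles along $X\setminus X^\circ$.

\subsection{Torus Actions}
We keep the notation of Corollary \ref{Star}.

\begin{lemma}\label{Torus}
Suppose that $\varphi_J$ is dominant, as is the case when $J=\emptyset$. If $\trdeg\FF_N\le1$, or if $\trdeg\FF_N=2$ and $X$ is rationally connected, then $X$ is rational.
\end{lemma}
\begin{proof}
For general $x$ the map $d\varphi_J$ is surjective, so $d\iota$ is an isomorphism by Corollary \ref{Star} i). The tangent space of $\MM_N$ at $\iota(x)$ then has dimension three, and $\MM_N$ has dimension at least three there. So $\MM_N$ is smooth at $\iota(x)$ and $\iota$ is \'etale at $x$. As $\iota$ is injective, it maps $X$ birationally onto an irreducible component $\MM'$ of $\MM_N$.

The connected group $\TT$ preserves $\MM'$ and acts freely, so $X$ is birational to $W\times\TT$ for some $W$. Restrict the map in Lemma \ref{Orbits} to $\MM'$. Its fibres are finite unions of $\TT$-orbits and its image has dimension $\trdeg\FF_N$. Hence $\dim W=\trdeg\FF_N$. If $W$ is a curve then it is rational, because $H^1(\OO_X)=0$. If $W$ is a surface and $X$ is rationally connected then again $W$ is rational.
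\end{proof}

Our second source of torus actions is the logarithmic Gauss map. For a hypersurface $Z$ in a torus $\TT$, this map sends a smooth point of $Z$ to its tangent space, translated into $\lt$. The following fact is known, compare \cite{Fas}, and we include a proof.

\begin{lemma}\label{Gauss}
Let $Z\subset\TT$ be an irreducible hypersurface whose logarithmic Gauss map is not generically finite. Then $Z$ is invariant under a nontrivial subtorus.
\end{lemma}
\begin{proof}
Near a general point $z$, and in suitable logarithmic coordinates, $Z$ is the graph of a holomorphic function $f$. The Gauss map is the gradient of $f$, so the Hessian $h$ has a nonzero kernel of constant rank. Let $v,w$ be vector fields in $\ker h$, let $u$ be any vector field, and let $\nabla$ be the flat connection. Differentiating $h(w,-)=0$ along $u$ and evaluating on $v$ gives $f'''(u,v,w)=0$. Differentiating along $v$ and evaluating on $u$ then gives $h(\nabla_vw,u)=0$. So the leaves of $\ker h$ are open subsets of affine subspaces.

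By analytic continuation $Z$ contains $z\exp(V)$ for some nonzero subspace $V\subset\lt$. Hence it contains $z\TT'$, where the subtorus $\TT'$ is the Zariski closure of $\exp(V)$. There are only countably many subtori, and for each of them the set $\{z:z\TT'\subset Z\}$ is closed. One of these sets, with $\TT'$ nontrivial, must therefore be all of $Z$.
\end{proof}

\subsection{Rational Curves on Surfaces}
We write $\KK=\CC(t)$, and a bar denotes base change to its algebraic closure. The first lemma is the familiar observation that left-orthogonal divisors are trees of rational curves; see \cite{Ela}.

\begin{lemma}\label{Trees}
Let $S$ be a smooth projective surface over an algebraically closed field $k$ with $H^*(\OO_S)=k$, and let $D$ be an effective divisor with $H^*(S,-D)=0$. Then $D$ is nonempty and connected, and its irreducible components are smooth rational curves. If $C,C'$ are connected reduced subcurves of $D$ with no common component then $C\cdot C'\le1$.
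\end{lemma}
\begin{proof}
We have $H^*(\OO_D)=k$. As $D$ has dimension one, $H^1(\OO_C)=0$ for every subcurve $C$. This gives the first assertions. The last follows from $2-C\cdot C'=\chi(\OO_{C+C'})\ge1$.
\end{proof}

The next lemma is a form of Noether's classical criterion.

\begin{lemma}\label{Noether}
Let $S$ be a smooth projective geometrically connected surface over $\KK$ or $\CC$. Let $C\subset\bar S$ be a smooth rational curve whose linear equivalence class is Galois invariant, and put $e=C^2$.
\begin{itemize}
\item[i)] If $e>0$ then $S$ is rational over its ground field, and $|C|$ maps $\bar S$ birationally onto a surface of degree $e$ in $\PP^{e+1}$.
\item[ii)] If $e=0$, $H^1(\OO_S)=0$, and some Galois invariant divisor has degree one on $C$, then $S$ is rational over its ground field.
\end{itemize}
\end{lemma}
\begin{proof}
In case i) the curve $C$ is nef and big, so $H^1(\OO_{\bar S})$ injects into $H^1(\OO_C)=0$. In both cases the sequence
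\[
0\to\OO_{\bar S}\to\OO_{\bar S}(C)\to\OO_{\PP^1}(e)\to0
\]
then shows that $|C|$ is base point free of dimension $e+1$. The Brauer group of the ground field is trivial, so $\OO_{\bar S}(C)$ descends to $S$. For the same reason a general member of $|C|$ defined over the ground field is a projective line.

If $e>0$, blow up $e-1$ rational points on such a member. Its strict transform has self-intersection one, so by the same sequence it defines a birational morphism to $\PP^2$. In particular $|C|$ is birational. If $e=0$ then $|C|$ gives a morphism to $\PP^1$ whose generic fibre is a conic with a divisor of degree one.
\end{proof}

\begin{lemma}\label{TwoDivisors}
Let $S$ be a smooth projective surface over $\KK$ with $H^*(\OO_S)=\KK$. Let $E$ be an effective divisor and $B$ a divisor with $h^0(B)\ge2$, and suppose that
\[
H^*(S,-E)=H^*(S,-E-B)=0.
\]
Then $S$ is rational over $\KK$.
\end{lemma}
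\begin{proof}
Work on $\bar S$. Let $\Phi$ be the fixed part of $|B|$ and let $M$ be a general member of its moving part. By Bertini's theorem and $H^1(\OO_{\bar S})=0$ we have $M=C_1+\dots+C_r$, where the $C_i$ are distinct, linearly equivalent, irreducible curves with $C_i^2\ge0$. Lemma \ref{Trees}, applied to $E+\Phi+M$, shows that they are smooth and rational. Therefore $\bar S$ is rational and its Picard group is torsion free. The class of $M\sim rC_1$ is Galois invariant, hence so is that of $C_1$. If $C_1^2>0$ then Lemma \ref{Noether} i) applies.

Suppose that $C_1^2=0$. By Lemma \ref{Trees} the divisor $E$ is nonempty and connected. Let $R$ be the connected component of $(E+\Phi)_{\mathrm{red}}$ containing its support. It is Galois invariant, because $E$ and $\Phi$ are. Since $E+\Phi+M$ is connected, $R$ meets some $C_i$, and then $R\cdot C_i=1$ by Lemma \ref{Trees}. Now Lemma \ref{Noether} ii) applies.
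\end{proof}

\section{Results}\label{Results}

We first show that most configurations of moving linear systems in the collection make $X$ rational. The remaining configurations define conic bundles, and we deal with these using Corollary \ref{Star}.

\subsection{Pencils of Rational Surfaces}\label{Pencils}
No tilting bundle is needed in this subsection. Suppose that $H^*(\OO_X)=\CC$, and let $D$ be a globally generated line bundle with $H^*(X,-D)=0$. Every $S\in|D|$ satisfies $H^*(\OO_S)=\CC$, so is nonempty and connected. In particular $\varphi_D$ is not constant.

Suppose that the image of $\varphi_D$ is a curve. Its Stein factorisation has base $\PP^1$, as $H^1(\OO_X)=0$. Since the members of $|D|$ are connected, $D$ is the pullback of $\OO_{\PP^1}(1)$. So in this case $h^0(D)=2$ and $\varphi_D:X\to\PP^1$ has connected fibres.

\begin{proposition}\label{Criterion}
With $X$ and $D$ as above, let $D_1,D_2$ be line bundles such that
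\[
H^*(X,-D_i)=H^*(X,D-D_i)=0\qquad(i=1,2),
\]
and let $g$ be a nonconstant ratio of two sections of $D_2-D_1$. Suppose that one of the following holds.
\begin{itemize}
\item[i)] The image of $\varphi_D$ is a curve, $h^0(D_1)>0$, and $g$ is not constant on a general fibre of $\varphi_D$.
\item[ii)] The image of $\varphi_D$ has dimension at least two and $h^0(D_1-D)>0$.
\end{itemize}
Then $X$ is rational.
\end{proposition}
\begin{proof}
Let $a_0,a_1$ be general sections of $D$. In both cases $a_1/a_0$ and $g$ are algebraically independent. Let $S\subset X_{\KK}$ be the divisor $a_1=ta_0$. It is a smooth surface with $H^*(\OO_S)=\KK$, and its function field is $\CC(X)$, with $t=a_1/a_0$. In particular a nonzero section of a line bundle on $X$ has nonzero restriction to $S$. The sequences
\[
0\to\OO(-D_i)\to\OO(D-D_i)\to\OO_S(D-D_i)\to0
\]
show that $H^*(S,D-D_i)=0$.

The class $(D_1-D)|_S$ contains an effective divisor $E$. This is clear in case ii), and in case i) it holds because $D|_S$ is trivial. The class $B=(D_2-D_1)|_S$ has $h^0(B)\ge2$, since $g\notin\KK$. By Lemma \ref{TwoDivisors} the surface $S$ is rational over $\CC(t)$, so $X$ is rational.
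\end{proof}

\subsection{Conic Bundles}
For the rest of this section $T$ satisfies Assumption \ref{Standing}. We define
\[
J=\{\,v\in P\setminus\{0\} : \dim A_{vw}\ge2\text{ for some }w\in P\,\}.
\]

\begin{proposition}\label{Conic}
Suppose that $X$ is not rational, and let $k\in J$ be an atom with $\dim\Sigma_k\ge2$.
\begin{itemize}
\item[i)] The variety $\Sigma_k$ is a surface of degree $\dim\PP_k-1$, and a general fibre $\ell_k$ of $X\to\Sigma_k$ is a smooth rational curve. In particular $X$ is rationally connected.
\item[ii)] Every divisor on $X$ has even degree on $\ell_k$.
\item[iii)] If $\dim A_{kw}\ge2$ then all ratios of elements of $A_{kw}$ lie in $\CC(\Sigma_k)$, and for general $B\in|L_w-L_k|$ the image $\varphi_k(B)$ is the union of a line and a finite set.
\end{itemize}
\end{proposition}
\begin{proof}
Let $w$ satisfy $\dim A_{kw}\ge2$, and let $S\in|L_k|$ be smooth. By \eqref{Vanishing} we have $H^*(\OO_S)=\CC$ and $H^*(S,L_k-L_w)=0$. So Lemma \ref{Trees} applies to the divisor $B\cap S$ on $S$, for every $B\in|L_w-L_k|$ not containing $S$.

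Let $g$ be a nonconstant ratio of elements of $A_{kw}$, and suppose that the rational map $(\varphi_k,g)$ is generically finite. Let $\mu:\widetilde X\to X$ resolve the indeterminacy of $g$, and let $\widetilde X\to\PP^1$ be the Stein factorisation of $g\mu$. A general fibre $F$ maps birationally onto a component of some $B\in|L_w-L_k|$. The system $\mu^*|L_k|$ is base point free and big on $F$. So for general $S$ the curve $\mu^*S\cap F$ is smooth and irreducible, has positive self-intersection, and maps birationally onto a component of $B\cap S$. It is therefore rational. Lemma \ref{Noether} i), applied to the generic fibre of $\widetilde X\to\PP^1$, now shows that $X$ is rational, which is a contradiction.

Hence $\Sigma_k$ is a surface and every such $g$ lies in $\CC(Y)$, where $X\to Y\to\Sigma_k$ is the Stein factorisation of $\varphi_k$. A general $S$ is the preimage of a smooth curve $C$ in the smooth locus of $Y$, with $C^2>0$. As $H^*(\OO_S)=\CC$ we have $C\cong\PP^1$. Since $H^0(X,L_k)=H^0(Y,C)$, Lemma \ref{Noether} i) applied to a resolution of $Y$ shows that $Y$ is rational, that $Y\to\Sigma_k$ is birational, and that $\Sigma_k$ has the stated degree. This also proves the first assertion of iii).

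Let $U_k$ be a dense open subset of the smooth locus of $\Sigma_k$ over which $\varphi_k$ is smooth with connected fibres. Take $B\in|L_w-L_k|$ general, and then $S$ general. By what we have just proved, each moving component of $B$ is the closure of the preimage of a curve in $U_k$. A general hyperplane meets this curve, so $B\cap S$ contains a fibre $\ell$ over $U_k$. Thus $\ell\cong\PP^1$, which proves i). A divisor of odd degree on $\ell$ would make $X$ birational to $\Sigma_k\times\PP^1$, so ii) holds.

Suppose that a component $E$ of $B$ dominates $\Sigma_k$. By Bertini's theorem $E\cap S$ is a reduced irreducible curve, and Lemma \ref{Trees} gives $0<E\cdot\ell\le1$. This contradicts ii), so $\varphi_k(B)$ has dimension one. Its general hyperplane section is $\varphi_k(B\cap S)$, which is connected and hence a single point. This proves iii).
\end{proof}

\subsection{Rationality}

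\begin{theorem}\label{Main}
Let $X$ be a smooth projective complex threefold with a split tilting bundle satisfying Assumption \ref{Standing}. Then $X$ is rational. In particular this holds if $\OO_X$ is a summand and all the summands are globally generated.
\end{theorem}
\begin{proof}
The last sentence follows from the rest on discarding repeated summands. We suppose that $X$ is not rational and derive a contradiction.

\medskip
\noindent\emph{Step 1: every atom $u$ has $\dim\Sigma_u\ge2$.}
Otherwise $\varphi_u$ is a morphism onto $\PP_u=\PP^1$, by Section \ref{Pencils}. Put $N=P\setminus\{0,u\}$ and let $v<w$ lie in $N$. Neither $v$ nor $w$ is below $0$ or $u$. So by \eqref{Vanishing} the line bundles $D=L_u$, $D_1=L_v$, $D_2=L_w$ satisfy the vanishing hypotheses of Proposition \ref{Criterion}, and $h^0(L_v)>0$. By part i) of that proposition all ratios of elements of $A_{vw}$ are constant on the general fibre of $\varphi_u$. Hence $\trdeg\FF_N\le1$. Lemma \ref{Torus}, for the set of atoms $\{u\}$, then makes $X$ rational.

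\medskip
\noindent\emph{Step 2: reduction to conic bundles.}
Suppose that some $v\in J$ is not an atom. Choose an atom $u<v$ and an element $w$ with $\dim A_{vw}\ge2$. By Step 1, Proposition \ref{Criterion} ii) applies to $L_u,L_v,L_w$, which is impossible. So $J$ consists of atoms, and Proposition \ref{Conic} applies to each of them.

Put $\FF=\FF_{P\setminus\{0\}}$, and apply Lemma \ref{Torus} to the empty set of atoms. It shows first that $\FF\neq\CC$, so $J\ne\emptyset$ and $X$ is rationally connected. It then shows that
\begin{equation}\label{Three}
\trdeg\FF=3.
\end{equation}
By Proposition \ref{Conic} iii), $\FF$ is contained in the field generated by the $\CC(\Sigma_k)$ with $k\in J$.

From now on let $N=P\setminus(\{0\}\cup J)$. By the definition of $J$ we have $\dim A_{uv}\le1$ for all $u,v\in N$. So Corollary \ref{Star} ii) provides morphisms $s_\eta:\VV\to\omega_X^{-1}$.

\medskip
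\noindent\emph{Step 3: restriction to a conic.}
Fix $k\in J$ and a general fibre $\ell=\ell_k$. Define
\[
J'=\{j\in J: L_j\cdot\ell>0\},\qquad\VV'=\bigoplus_{j\in J'}\varphi_j^*\Tan_{\PP_j}|_\ell .
\]
The set $J'$ is nonempty by \eqref{Three}, and it does not contain $k$.

Let $x\in\ell\cap X^\circ$. By \eqref{Kernels}, a vector in $\VV'|_x$ which is killed by every $s_\eta(x)$ has the form $d\varphi_J(\tau)$ with $d\varphi_k(\tau)=0$. Then $\tau$ is tangent to $\ell$. Therefore
\begin{equation}\label{SmallKernel}
\dim\Big(\VV'|_x\cap\bigcap_{\eta}\ker s_\eta(x)\Big)\le1.
\end{equation}
The normal bundle of $\ell$ is trivial, so $\omega_X^{-1}|_\ell\cong\OO(2)$. Hence every $s_\eta$ vanishes on each line bundle summand of $\VV'$ of degree greater than two. By \eqref{SmallKernel}, a splitting of $\VV'$ into line bundles has at most one such summand.

Let $j\in J'$, and put $d=L_j\cdot\ell$ and $h=h^0(L_j)$. Then $d\ge2$ by Proposition \ref{Conic} ii), and $h\ge3$ by Step 1. The Euler sequence
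\[
0\to\OO\to\OO(d)^{\oplus h}\to\varphi_j^*\Tan_{\PP_j}|_\ell\to0
\]
shows that $\varphi_j^*\Tan_{\PP_j}|_\ell$ is a sum of $h-1\geq 2$ line bundles, each of degree at least $d$, whose degrees add up to $hd$. In particular at least one has degree greater than $d$. It follows that $J'=\{j\}$, that $d=2$, and that
\begin{equation}\label{Splitting}
\VV'\cong\OO(4)\oplus\OO(2)^{\oplus h-2}.
\end{equation}
The kernel of the evaluation map $H^0(X,L_j)\otimes\OO_\ell\to\OO(2)$ is $\VV'^\vee(2)$, which has $h-2$ independent sections. So $h-2$ independent linear forms vanish on $\varphi_j(\ell_k)$, and this curve is a line.

\medskip
\noindent\emph{Step 4: $J=\{k,j\}$.}
For $m,m'\in J$, the equality $L_{m'}\cdot\ell_m=0$ holds precisely when the curves $\ell_m$ and $\ell_{m'}$ through a general point coincide. This is an equivalence relation on $J$. By Step 3 the complement of each equivalence class has exactly one element. Hence $J=\{k,j\}$. Moreover $\varphi_j(\ell_k)$ is a line in $\Sigma_j$, and $\varphi_k(\ell_j)$ is a line in $\Sigma_k$.

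\medskip
\noindent\emph{Step 5: $\Sigma_k$ and $\Sigma_j$ are not both planes.}
Suppose that they are. The morphism $\varphi_J:X\to\PP^2\times\PP^2$ is generically finite onto its image, so its differential has a one dimensional cokernel at a general point. Identify the component of $\MM_N$ containing $\iota(X^\circ)$ with $\TT$. By Corollary \ref{Star} i) we have $\dim\TT=4$, and $\iota$ maps $X$ birationally onto a hypersurface $Z\subset\TT$.

For a general $\ell=\ell_k$, the splitting \eqref{Splitting} reads $\VV'\cong\OO(4)\oplus\OO(2)$. Thus $\Hom(\VV',\OO(2))$ is one dimensional, and its nonzero elements vanish nowhere. The linear map
\[
\lt\to\Hom(\VV',\OO(2)),\qquad\eta\mapsto s_\eta|_{\VV'},
\]
is nonzero by \eqref{SmallKernel}, so its kernel is a hyperplane $\mathfrak{h}_\ell\subset\lt$. Let $x\in\ell\cap X^\circ$. If $s_\eta(x)=0$ then $\eta\in\mathfrak{h}_\ell$, so \eqref{Kernels} gives $d\iota(\Tan_xX)\subset\mathfrak{h}_\ell$. Both spaces have dimension three, so they are equal.

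The logarithmic Gauss map of $Z$ is therefore constant along a covering family of curves. By Lemma \ref{Gauss}, $X$ is birational to $W\times\mathbb{G}_m$ for a surface $W$. As $X$ is rationally connected, $W$ is rational and so is $X$. This is a contradiction.

\medskip
\noindent\emph{Step 6: the remaining case.}
By symmetry we may assume that $\Sigma_j$ is not a plane. By \eqref{Three} there is some $w$ such that a ratio of elements of $A_{jw}$ is nonconstant on a general $\ell_k$. Let $B\in|L_w-L_j|$ be general, and let $\lambda\subset\varphi_j(B)$ be the line given by Proposition \ref{Conic} iii). With $U_j$ as in the proof of that proposition, the moving part of $B$ is the closure of $\varphi_j^{-1}(\lambda\cap U_j)$.

This moving part meets $\ell_k$ at a point over $U_j$ and does not contain $\ell_k$. So $\lambda$ and $\varphi_j(\ell_k)$ are distinct lines meeting at a smooth point of $\Sigma_j$, and each moves in a family covering $\Sigma_j$. The Veronese surface contains no lines. On a cone, or on a smooth scroll other than the quadric, the only lines that move are the members of the ruling, and two of these never meet at a smooth point. Hence $\Sigma_j$ is a smooth quadric, and the two lines belong to opposite rulings.

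The two rulings give two morphisms $X\to\PP^1$ with connected fibres. Let $F$ be a general fibre of the one that contracts the curves $\ell_k$. Let $G=\varphi_j^{-1}(\lambda)$, which is a general fibre of the other. Then $F$ and $G$ are smooth irreducible surfaces, $L_j\sim F+G$, and $L_j|_G\sim F|_G$.

The moving part of $B$ is $G$. The fixed part has finite image in $\Sigma_j$, so it is disjoint from the general fibre $G$. Hence $\OO_G$ is a direct summand of $\OO_B$. Since $k$ is an atom, neither $j$ nor $w$ is below $k$. By \eqref{Vanishing} the first two terms of
\[
0\to\OO_X(L_k-L_w)\to\OO_X(L_k-L_j)\to\OO_B(L_k-L_j)\to0
\]
have no cohomology, and we conclude that
\begin{equation}\label{NoSections}
H^0\big(G,(L_k-F)|_G\big)=H^0\big(G,(L_k-L_j)|_G\big)=0.
\end{equation}

On the other hand $F$ is swept out by curves $\ell_k$, so $\varphi_k(F)$ is irreducible of dimension at most one. It also contains a general $\ell_j$, so $\varphi_k(F)$ is a line by Step 4. This line lies in a hyperplane of $\PP_k$, so $L_k-F$ has a nonzero section. That section does not vanish identically on the general fibre $G$. This contradicts \eqref{NoSections} and completes the proof.
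\end{proof}

\begin{remark}\label{Limits}
Proposition \ref{Duality} holds for every split tilting bundle on $X$. Assumption \ref{Standing} is used for three things: the smooth surfaces $S\in|L_u|$ to which the lemmas on surfaces are applied, the effectivity of $L_v$ in Step 1, and the positivity of $\sExt^1(T,T_Q)$ in Step 3. We do not know how to replace these when $P$ has several minimal elements or when the atoms have base points.
\end{remark}

\section{Applications}\label{Applications}

We finish with the two consequences stated in the introduction, and an example showing the range of the hypotheses.

\subsection{Moduli of Quiver Representations}
Let $\Lambda$ be the path algebra of a quiver with relations, with a distinguished vertex $0$. A representation is \emph{$0$-generated} if it is generated by its vector space at that vertex.

\begin{corollary}\label{ModuliCor}
Let $X$ be a smooth projective threefold which is the fine moduli space of $0$-generated $\Lambda$-modules of dimension vector $(1,\dots,1)$, or a connected component of it. If the tautological bundle on $X$ is tilting then $X$ is rational.
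\end{corollary}
\begin{proof}
The tautological bundle is a sum of line bundles, one for each vertex. Twisting by a line bundle preserves the tilting property, so we may assume that the summand at $0$ is $\OO_X$. Paths starting at $0$ then give global sections, and these generate every fibre. Apply Theorem \ref{Main}.
\end{proof}

\subsection{Collections of Four Line Bundles}

\begin{corollary}\label{FourCor}
Let $(\OO_X,L_1,L_2,L_3)$ be an exceptional collection of line bundles on a smooth projective threefold $X$. Suppose that $L_1$ is globally generated of Iitaka dimension at least two, that $\Hom(L_1,L_2)\ne0$, and that $\dim\Hom(L_2,L_3)\ge2$. Then $X$ is rational.
\end{corollary}
\begin{proof}
Exceptionality gives $H^*(\OO_X)=\CC$, together with $H^*(X,-L_i)=0$ for $i=1,2,3$ and $H^*(X,L_1-L_i)=0$ for $i=2,3$. Apply Proposition \ref{Criterion} ii) with $D=L_1$, $D_1=L_2$ and $D_2=L_3$.
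\end{proof}

\subsection{Example: Large Picard Number}

\begin{example}
Let $Y$ be the blow-up of $\PP^2$ in $r$ distinct points, with line class $H$ and exceptional curves $E_1,\dots,E_r$. The line bundles
\[
\OO_Y,\quad H,\quad 2H-E_1,\ \dots,\ 2H-E_r,\quad 2H
\]
are globally generated. Each nonzero difference of two of them is either $E_i-E_j$, which has no cohomology, or is $\pm C$ for a smooth rational curve $C$ with $C^2\ge-1$. So there are no higher extensions between them. The subcategory they generate contains the pullback of $D^b(\PP^2)$ and each $\OO_{E_i}$, hence is all of $D^b(Y)$ by \cite{Orl}.

Taking external products with $\OO$ and $\OO(1)$ gives a tilting bundle on $Y\times\PP^1$ satisfying Assumption \ref{Standing}. This threefold has Picard number $r+2$, and it is not weak Fano when $r\ge9$. Thus the hypotheses of Theorem \ref{Main} bound neither the Picard number nor the positivity of the anticanonical class.
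\end{example}

\end{document}
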